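\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\zz}{\mathbf z}
\newcommand{\VDM}{\mathrm{VDM}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Short proofs in modified logarithmic potential theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom, Levenberg, Totik and Wielonsky obtained Bernstein-Walsh and Bernstein-Markov inequalities for products $p(g(z))q(f(z))$, and from these a large deviation principle for biorthogonal ensembles. We give short proofs of all three results. The large deviation principle comes directly from the Bernstein-Markov inequality, with no use of convexity or of weighted equilibrium measures. For discontinuous weights the original statement needs an additional hypothesis, which we determine.
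\end{abstract}

\section{Introduction}

Two inequalities control a polynomial $p$ of degree at most $k$ in terms of a nonpolar compact set $K\subset\C$. The Bernstein-Walsh inequality bounds $|p|$ throughout the plane by $\|p\|_Ke^{kV_K}$, where $V_K$ is the extremal function of $K$. A Bernstein-Markov inequality for a measure $\nu$ bounds $\|p\|_K$ in turn by $e^{o(k)}\int|p|\,d\nu$. Bloom, Levenberg, Totik and Wielonsky \cite{BLTW} extended both to the class
$$\FF_k:=\{\,p(g(z))\,q(f(z)):\ p,q \text{ polynomials of degree at most } k\,\},$$
where $f$ and $g$ are fixed holomorphic functions.

Their aim was to study $k+1$ random points $\zz=(z_0,\dots,z_k)$ of $K$ whose density with respect to $\nu^{k+1}$ is proportional to
\begin{equation}\label{vdm}
\VDM_k^Q(\zz):=\prod_{i<j}|z_i-z_j|\,|f(z_i)-f(z_j)|\ \prod_{j}e^{-kQ(z_j)}.
\end{equation}
The main theorem on these ensembles, \cite[Theorem 5.8]{BLTW}, is a large deviation principle for the empirical measure of the points when $\nu$ is a strong Bernstein-Markov measure. Its rate function is, up to a constant, the energy
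\begin{equation}\label{energy}
E^Q(\mu):=\iint\kappa\,d\mu\,d\mu,\qquad
\kappa(x,y):=\log\frac1{|x-y||f(x)-f(y)|}+Q(x)+Q(y).
\end{equation}
The hypothesis on $\nu$ is supplied by a mass density criterion \cite[Theorem 4.13]{BLTW}, which rests on the Bernstein-Walsh estimate \cite[(4.10)--(4.14)]{BLTW}. (Numbers refer to the arXiv version of February 2015.) We reprove this whole chain, using only textbook results.

The proof of the large deviation principle (Theorem \ref{ldp}) starts from a standard device: one compares the maximum of $\VDM_k^Q$ with its integral by applying the Bernstein-Markov inequality to one variable after another. Our observation is that \emph{the weight need not be the same at each step}. If $\VDM^Q_k$ is tilted by any Lipschitz function of the empirical measure, then each variable sees a Lipschitz perturbation of $Q$. These perturbations form a compact family modulo constants, so one Bernstein-Markov constant serves for all of them. Tilting by a distance function then gives both large deviation bounds. This replaces the Frostman inequalities, the uniqueness of the minimizer, the approximation by weighted equilibrium measures and the $J$-functionals used in \cite{BLTW}.

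The Bernstein-Walsh estimate (Theorem \ref{bw}) is obtained by integrating $\log|p\circ g|$ and $\log|q\circ f|$ against one and the same measure and adding. No capacity estimates for images or level sets are needed. The mass density criterion (Theorem \ref{bm}) needs only the maximum principle where \cite{BLTW} uses Wiener's criterion and Ancona's theorem.

Section 2 contains two lemmas of potential theory and section 3 the asymptotics of maximal Vandermondes. The two inequalities are proved in section 4 and the large deviation principle in section 5. As in the three results quoted, $K$ is compact throughout.

Section 6 concerns a point in the statement. Theorem 5.8 of \cite{BLTW} allows $Q$ to be merely lower semicontinuous, and in that generality it is false (Example \ref{counter}). Our Theorem \ref{ldp} contains it for all continuous $Q$, and covers lower semicontinuous $Q$ when the Bernstein-Markov hypothesis is taken relative to $Q$. Proposition \ref{sharp} identifies exactly the remaining cases in which the conclusion holds.

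The ensembles (\ref{vdm}) go back to Muttalib \cite{Mu} and Borodin \cite{Bo}. For particular absolutely continuous $\nu$, large deviations were proved by Eichelsbacher, Sommerauer and Stolz \cite{ESS} and by Butez \cite{Bu}. General interactions are treated by Chafa\"i, Gozlan and Zitt \cite{CGZ} and, through a Laplace principle, by Garc\'ia-Zelada \cite{GZ}. In the present regime these two papers need approximation in energy by measures absolutely continuous with respect to $\nu$. A Bernstein-Markov measure need not permit this; see \cite{Be2}.

For Bernstein-Markov measures we know of two earlier methods. One is that of Bloom, Levenberg and Wielonsky \cite{BLW}, followed in \cite{BLTW}. The other, which is closest to ours, is due to Berman \cite{Be1}, \cite[Section 4]{Be2}. He iterates the Bernstein-Markov inequality for \emph{linear} tilts, and then obtains the lower bound by convex duality, for which the energy must be strictly convex. Allowing nonlinear tilts makes this second stage unnecessary. Lipschitz tilts appear at positive temperature in \cite{Be3}, but we have not seen them combined with the Bernstein-Markov inequality. Other borrowed arguments are credited where they occur.

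\section{Results from potential theory}

Throughout, $D$ is a compact subset of an open set $U\subset\C$. The functions $f,g$ are holomorphic on $U$ and nonconstant on each component of $U$ that meets $D$, and $K\subset D$ is compact and nonpolar. The set $D$ serves only to make constants uniform in $K$, and one may take $D=K$. We do not require $f(K),g(K)\subset D$ as in \cite{BLTW}.

We write $B(w,r)$ for an open disk, $\log^-:=\log^+-\log$, and q.e.\ for ``outside a polar set''. The following classical facts will be used; see \cite[Chapters 3 and 4]{R} for the first four and \cite[Section 5.9]{AG} for the last.
\begin{enumerate}
\item[(P1)] (Frostman) The equilibrium measure $\omega_K$ of $K$ is a probability measure with $\int\log|z-b|\,d\omega_K(z)\ge\log\capa(K)$ for all $b\in\C$.
\item[(P2)] (Brelot-Cartan) If the supremum $W$ of a family of subharmonic functions is locally bounded above, then its upper semicontinuous regularization $W^*$ is subharmonic and equals $W$ q.e.
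\item[(P3)] (Extended maximum principle) A subharmonic function on a bounded open set which is bounded above, and has $\limsup\le0$ at q.e.\ boundary point, is nonpositive.
\item[(P4)] A Green function of a domain is positive and superharmonic, and tends to $0$ at each regular boundary point.
\item[(P5)] A polar set has Hausdorff dimension zero. Hence it has zero area and misses almost every circle with a given center.
\end{enumerate}

\begin{lemma}\label{logint}
For $\tau>0$ there is $C=C(D,f,\tau)$ such that, whenever $\capa(K)\ge\tau$,
$$\int\log^-|f(z)-a|\,d\omega_K(z)\le C\qquad\text{for all } a\in\C.$$
\end{lemma}

\begin{proof}
First let $f(z)=z$. The integral vanishes unless $a$ is within distance $1$ of $D$, and then (P1) bounds it by $\log(1+\diam D)-\log\tau$.

In general, each $z_0\in D$ is the center of a closed disk $B\subset U$ on which $f=f(z_0)+\varphi^n$, where $n\ge1$ and $|\varphi(z)-\varphi(z')|\ge 2c|z-z'|$ for some $c>0$. Given $\alpha\in\C$, let $b\in B$ minimize $|\varphi-\alpha|$. Then
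$$|\varphi(z)-\alpha|\ge\tfrac12|\varphi(z)-\varphi(b)|\ge c|z-b|,\qquad z\in B.$$
Since $f-a$ is a product of $n$ factors of the form $\varphi-\alpha$, we get $|f(z)-a|\ge c^n\prod_{j=1}^n|z-b_j|$ on $B$ for suitable points $b_j$. By the first case, the integral over $B$ is bounded independently of $a$ and $K$. Finitely many such disks cover $D$.
\end{proof}

As in \cite{BLTW}, $K$ is called \emph{strongly regular} if all components of $\C\setminus K$ are regular for the Dirichlet problem. Such a set is thin at none of its points \cite[Lemma 4.11]{BLTW}. We prove this in the form we need, by a barrier argument in the manner of Bouligand.

\begin{lemma}\label{nonthin}
Let $K$ be strongly regular and $a\in K$. If $u$ is subharmonic near $a$ and $u\le0$ q.e.\ on $K$ near $a$, then $u(a)\le0$.
\end{lemma}

\begin{proof}
By (P5) there is a small disk $\Delta$ centered at $a$ such that $u$ is subharmonic near $\overline\Delta$ and the set $P:=K\cap\overline\Delta\cap\{u>0\}$ is polar and misses $\partial\Delta$. Let $\epsilon>0$. The compact set $\Gamma:=\partial\Delta\cap\{u\ge\epsilon\}$ misses $K$, so it is covered by finitely many components of $\C\setminus K$. On each of these let $v$ be the minimum of $1$ and a Green function, and put $v=0$ elsewhere. By (P4), $v$ is continuous on $\C$, superharmonic off $K$ and positive on $\Gamma$.

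For large $A$ the inequality $u\le\epsilon+Av$ holds on $\partial\Delta$. It holds on $(K\cap\overline\Delta)\setminus P$ as well, and hence on $\Delta\setminus K$ by (P3). Thus it holds almost everywhere in $\Delta$. Averaging over disks shrinking to $a$ gives $u(a)\le\epsilon+Av(a)=\epsilon$.
\end{proof}

\section{Discretization}

A weight $Q:K\to(-\infty,\infty]$ is \emph{admissible} if it is lower semicontinuous and $\{Q<\infty\}$ is nonpolar. Let $\MM(K)$ be the set of probability measures on $K$. Its weak topology is compact and is given by the metric
$$d(\mu,\mu'):=\sup\Big\{\int\phi\,d(\mu-\mu'):\ \phi:K\to\R \text{ is $1$-Lipschitz}\Big\}.$$
The kernel $\kappa$ in (\ref{energy}) is lower semicontinuous and bounded below. So $E^Q$ is lower semicontinuous and attains its minimum, which we call $m_Q$. This minimum is finite: the compact set $\{Q\le n\}$ is nonpolar for large $n$, and its equilibrium measure has finite energy by Lemma \ref{logint}.

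Put
$$N:=\frac{k(k+1)}2,\qquad \mu_\zz:=\frac1{k+1}\sum_{j=0}^k\delta_{z_j}.$$
Note that $-\log\VDM^Q_k(\zz)$ is the sum of the $N$ terms $\kappa(z_i,z_j)$, $i<j$. For a continuous function $F:\MM(K)\to\R$ define the \emph{tilted Vandermonde}
$$\Phi_k(\zz):=\VDM_k^Q(\zz)\,e^{-NF(\mu_\zz)}.$$
The next lemma is the usual identification of transfinite diameter with capacity, with $F$ carried along; compare \cite{Be3,GZ}.

\begin{lemma}\label{max}
If $Q$ is admissible and $F$ is continuous, then
$$\lim_{k\to\infty}\frac1N\log\max_{K^{k+1}}\Phi_k=-\min_{\MM(K)}(E^Q+F).$$
\end{lemma}

\begin{proof}
The maximum exists by upper semicontinuity. It is at least any average, so for $\mu\in\MM(K)$,
$$\frac1N\log\max\Phi_k\ge\frac1N\int\log\Phi_k\,d\mu^{k+1}=-E^Q(\mu)-\int F(\mu_\zz)\,d\mu^{k+1}(\zz).$$
The last integral tends to $F(\mu)$ by the law of large numbers. This gives the lower bound.

For the upper bound let $\kappa_n:=\min(\kappa,n)$. Adding and subtracting the diagonal terms,
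$$\frac1N\log\Phi_k(\zz)\le-\frac{k+1}{k}\iint\kappa_n\,d\mu_\zz\,d\mu_\zz+\frac nk-F(\mu_\zz).$$
Take maximizers $\zz$, and a subsequence along which the $\limsup$ of the left side is attained and $\mu_\zz$ converges to some $\mu$. As $\kappa_n$ is bounded and lower semicontinuous, this $\limsup$ is at most $-\iint\kappa_n\,d\mu\,d\mu-F(\mu)$. Let $n\to\infty$.
\end{proof}

\section{Bernstein-Walsh and Bernstein-Markov inequalities}

The geometric mean of $|h|$ with respect to a fixed measure is multiplicative in $h$. Mahler \cite{Ma} used this to bound the factors of a polynomial; see Pritsker \cite{Pr} for general compact sets. Lemma \ref{logint} lets us do the same in $\FF_k$.

\begin{theorem}\label{bw}
For $\tau>0$ there is $M=M(D,f,g,\tau)$ such that, if $\capa(K)\ge\tau$ and $h=p(g)q(f)$ with $\deg p,\deg q\le k$, then
\begin{equation}\label{bwst}
|p(s)q(t)|\le\|h\|_K\,\big[M(1+|s|)(1+|t|)\big]^k\qquad\text{for all } s,t\in\C.
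\end{equation}
In particular, $|h|\le\|h\|_K\big[M(1+|g|)(1+|f|)\big]^k$ on $U$.
\end{theorem}

\begin{proof}
For $z\in K$ and $a\in\C$ we have $1+|a|\le2(1+\|f\|_D)\max(1,|f(z)-a|)$. Take logarithms and integrate. Since $\log^+=\log+\log^-$, Lemma \ref{logint} gives a constant $C=C(D,f,\tau)\ge0$ with
$$\log(1+|a|)\le C+\int\log|f-a|\,d\omega_K.$$
We may assume $p,q\not\equiv0$. Use $|t-a|\le(1+|t|)(1+|a|)$ and sum over the zeros $a$ of $q$ to get
$$\log|q(t)|\le k\big(C+\log(1+|t|)\big)+\int\log|q\circ f|\,d\omega_K.$$
Add the corresponding inequality for $p$, $g$ and $s$. The two integrals combine to $\int\log|h|\,d\omega_K$, which is at most $\log\|h\|_K$.
\end{proof}

When $D$ is the closure of a bounded domain, $V_D(t)-\log(1+|t|)$ is bounded, so this is the estimate (4.12) of \cite{BLTW}. Taking $s=g(z_0)$ or $t=f(z_0)$ in (\ref{bwst}) gives their separate bounds on normalized factors \cite[Lemma 4.5]{BLTW}.

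For admissible $Q$, define on $U$
$$W_{K,Q}:=\sup\Big\{\frac1k\log|h|:\ k\ge1,\ h\in\FF_k,\ \|he^{-kQ}\|_K\le1\Big\}.$$
Theorem \ref{bw}, applied to a nonpolar set $\{Q\le n\}$, shows that $W_{K,Q}$ is locally bounded above. By (P2), $W_{K,Q}^*$ is subharmonic on $U$ and $W_{K,Q}^*\le Q$ q.e.\ on $K$. By definition we have the weighted estimate
\begin{equation}\label{bwq}
|h|\le\|he^{-kQ}\|_K\,e^{kW_{K,Q}^*}\quad\text{on } U,\qquad h\in\FF_k.
\end{equation}

\begin{definition}
A Borel measure $\nu$ on $K$ is \emph{Bernstein-Markov for $Q$} if for each $\epsilon>0$ there is $C$ such that
\begin{equation}\label{bmineq}
\|he^{-kQ}\|_K\le Ce^{\epsilon k}\int|h|e^{-kQ}\,d\nu\qquad\text{for all } k\ge1,\ h\in\FF_k.
\end{equation}
It is a \emph{strong Bernstein-Markov measure} if this holds for every $Q\in C(K)$.
\end{definition}

The first paragraph of the next proof is the familiar passage from local to weighted regularity (cf.\ \cite{BBW}). The second is the standard mass density argument of \cite{StT,BL}, also used in \cite{BLTW}.

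\begin{theorem}\label{bm}
Let $K$ be strongly regular. Suppose there are $T,r_0>0$ such that $\nu(B(w,r))\ge r^T$ for all $w\in K$ and $0<r\le r_0$. Then $\nu$ is a strong Bernstein-Markov measure.
\end{theorem}

\begin{proof}
Fix $Q\in C(K)$. For $a\in K$ and $\eta>0$ we have $W_{K,Q}^*\le Q(a)+\eta$ q.e.\ on $K$ near $a$. Lemma \ref{nonthin} therefore gives $W_{K,Q}^*\le Q$ everywhere on $K$. Let $\epsilon>0$. By upper semicontinuity and compactness there is $\rho\in(0,r_0]$ such that, for every $w\in K$, the disk $B(w,\rho)$ lies in $U$ and
$$W_{K,Q}^*\le Q(w)+\epsilon\ \text{ on } B(w,\rho),\qquad Q\le Q(w)+\epsilon\ \text{ on } K\cap B(w,\rho).$$

Let $h\in\FF_k$ be normalized by $\|he^{-kQ}\|_K=1$, the norm being attained at $w$. By (\ref{bwq}), $H:=h/h(w)$ satisfies $|H|\le e^{\epsilon k}$ on $B(w,\rho)$. The Schwarz lemma gives $|H(z)-1|\le2e^{\epsilon k}|z-w|/\rho$ there. So $|H|\ge1/2$ on $B(w,r)$, where $r:=\rho e^{-\epsilon k}/4$, and
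$$\int|h|e^{-kQ}\,d\nu\ge\tfrac12e^{-\epsilon k}\,\nu(B(w,r))\ge\tfrac12(\rho/4)^Te^{-(T+1)\epsilon k}.$$
Since $\epsilon$ is arbitrary, (\ref{bmineq}) follows.
\end{proof}

\section{Probabilistic results}

From now on $g(z)=z$, the weight $Q$ is admissible and $\nu$ is a finite measure on $K$. Put
$$Z_k(Q):=\int_{K^{k+1}}\VDM_k^Q\,d\nu^{k+1},$$
and let $\sigma_k$ be the law of $\mu_\zz$ under the probability measure $Z_k(Q)^{-1}\VDM_k^Q\,d\nu^{k+1}$. Our hypothesis in this section is that
\begin{equation}\label{hyp}
\nu \text{ is Bernstein-Markov for } Q+\phi \text{ for every } \phi\in C(K).
\end{equation}
For $Q\in C(K)$ this says exactly that $\nu$ is a strong Bernstein-Markov measure. In that case it holds, for example, under the assumptions of Theorem \ref{bm}.

The following lemma is the key step. For $F=0$ it is the standard iteration, found for instance in \cite[Section 2]{BLPW}.

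\begin{lemma}\label{key}
Assume (\ref{hyp}), and let $F:\MM(K)\to\R$ be Lipschitz. Then
$$\lim_{k\to\infty}\frac1N\log\int\Phi_k\,d\nu^{k+1}=-\min_{\MM(K)}(E^Q+F).$$
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for $F$, and let $\epsilon>0$. By the Arzel\`a-Ascoli theorem there is a finite subset of $C(K)$ such that every $L$-Lipschitz function on $K$ is, up to an additive constant, uniformly within $\epsilon$ of one of its members. Adding a constant to the weight does not affect (\ref{bmineq}), and changing the weight by at most $\epsilon$ costs a factor $e^{2\epsilon k}$. So (\ref{hyp}) provides a single $C$ such that
\begin{equation}\label{unif}
\|he^{-k(Q+\phi)}\|_K\le Ce^{3\epsilon k}\int|h|e^{-k(Q+\phi)}\,d\nu
\end{equation}
for all $k$, all $h\in\FF_k$ and all $L$-Lipschitz $\phi$.

Now freeze all the variables except $z_j$. By (\ref{vdm}),
$$\Phi_k(\zz)=|h(z_j)|\,e^{-k(Q+\phi)(z_j)},\qquad\text{where } h\in\FF_k \text{ and } \phi(z_j):=\frac{k+1}2F(\mu_\zz).$$
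Moving $z_j$ by a distance $\delta$ moves $\mu_\zz$ by at most $\delta/(k+1)$. Hence $\phi$ is $L$-Lipschitz, whatever the frozen variables are, and (\ref{unif}) gives
$$\Phi_k(\zz)\le Ce^{3\epsilon k}\int\Phi_k(z_0,\dots,z_{j-1},t,z_{j+1},\dots,z_k)\,d\nu(t)\qquad\text{for all } \zz\in K^{k+1}.$$
Applying this for $j=0,\dots,k$ in turn yields the first of the inequalities
\begin{equation}\label{sandwich}
(Ce^{3\epsilon k})^{-(k+1)}\max\Phi_k\le\int\Phi_k\,d\nu^{k+1}\le\nu(K)^{k+1}\max\Phi_k,
\end{equation}
and the second is trivial. Take logarithms, divide by $N$, apply Lemma \ref{max}, and let $\epsilon\to0$.
\end{proof}

The last step is the passage from a Laplace principle to large deviations, due to Bryc (see \cite[Section 4.4]{DZ}). We include the short argument.

\begin{theorem}\label{ldp}
Let $Q\in C(K)$ and let $\nu$ be a finite strong Bernstein-Markov measure, or more generally let $Q$ be admissible and assume (\ref{hyp}). Then
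\begin{equation}\label{free}
\lim_{k\to\infty}\frac1N\log Z_k(Q)=-m_Q,
\end{equation}
and $\{\sigma_k\}$ satisfies a large deviation principle with speed $k^2/2$ and good rate function $\II:=E^Q-m_Q$. That is, for closed $S$ and open $G$ in $\MM(K)$,
$$\limsup_{k\to\infty}\frac2{k^2}\log\sigma_k(S)\le-\inf_S\II,\qquad
\liminf_{k\to\infty}\frac2{k^2}\log\sigma_k(G)\ge-\inf_G\II.$$
\end{theorem}

\begin{proof}
The function $\II$ is lower semicontinuous on a compact space, hence good, and $N\sim k^2/2$. Lemma \ref{key} with $F=0$ is (\ref{free}). Dividing by $Z_k(Q)$, the lemma gives for every Lipschitz $F$
\begin{equation}\label{laplace}
\lim_{k\to\infty}\frac1N\log\int e^{-NF}\,d\sigma_k=-\min(\II+F).
\end{equation}

Let $S\neq\emptyset$ be closed, and take $F=t\,d(\cdot,S)$ with $t>0$. Then $\sigma_k(S)\le\int e^{-NF}d\sigma_k$. By compactness and lower semicontinuity, $\min(\II+F)\to\inf_S\II$ as $t\to\infty$. This proves the upper bound.

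Let $G$ be open and let $\mu\in G$ have $\II(\mu)<\infty$. Choose $\delta>0$ so that $G$ contains the ball of radius $\delta$ about $\mu$, and take $F=t\,d(\cdot,\mu)$ with $t\delta>\II(\mu)$. Since $\min(\II+F)\le\II(\mu)$,
$$\sigma_k(G)+e^{-Nt\delta}\ge\int e^{-NF}\,d\sigma_k\ge e^{-N(\II(\mu)+o(1))}.$$
The term $e^{-Nt\delta}$ is negligible compared with the right side, and the lower bound follows.
\end{proof}

\begin{remark}
Applying the two bounds to small balls shows that
$$\inf_{G\ni\mu}\,\liminf_{k\to\infty}\frac1N\log\big(Z_k(Q)\sigma_k(G)\big)=-E^Q(\mu),$$
where $G$ runs over open sets, and likewise with $\limsup$. This is the identity $\log J^Q=-E^Q$, which in \cite[Theorem 5.5]{BLTW} precedes the large deviation principle.
\end{remark}

\begin{remark}\label{upper}
The upper bound in Theorem \ref{ldp} uses only Lemma \ref{max}, the trivial half of (\ref{sandwich}), and (\ref{free}). It therefore holds for any admissible $Q$ and finite $\nu$ satisfying (\ref{free}).
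\end{remark}

\section{Some results for discontinuous weights}

Nothing above depends on this section. Theorem 5.8 of \cite{BLTW} asserts the large deviation principle for every admissible $Q$, provided that $\nu$ is a strong Bernstein-Markov measure and (\ref{free}) holds. We show that this is too much to ask, and find the correct condition.

Write $I(\lambda):=-\iint\log|x-y|\,d\lambda(x)\,d\lambda(y)$. For compactly supported probability measures $\lambda,\lambda'$ with $I(\lambda),I(\lambda')<\infty$, one has $I(\lambda-\lambda')\ge0$, with equality only if $\lambda=\lambda'$ \cite[Lemma I.1.8]{ST}. Hence $E^Q(\lambda)=I(\lambda)+I(f_*\lambda)+2\int Q\,d\lambda$ is strictly convex where it is finite.

\begin{example}\label{counter}
Let $f(z)=z$ and $K=[0,1]\cup[2,3]$. Let $\nu$ be Lebesgue measure, which is a strong Bernstein-Markov measure by Theorem \ref{bm}. Let $\Sigma\subset[2,3]$ be the middle-thirds Cantor set, which is compact, nonpolar and of length zero. Put
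$$Q_0:=6\cdot\mathbf 1_{[2,3]},\qquad Q:=Q_0-\mathbf 1_\Sigma.$$
Then $Q_0$ is continuous on $K$, and $Q$ is bounded and admissible. They agree $\nu$-almost everywhere, so they have the same $Z_k$ and the same $\sigma_k$.

They also have the same minimal energy. The potential $-\int\log|x-y|\,d\omega(y)$ of $\omega:=\omega_{[0,1]}$ equals $\log4$ on $[0,1]$ and is at least $-\log3$ on $[2,3]$. If $\mu\in\MM(K)$ has $I(\mu)<\infty$ and $s:=\mu([2,3])$, then expanding $I(\mu-\omega)\ge0$ gives $I(\mu)\ge\log4-2s\log12$. Therefore
$$E^{Q_0}(\mu)\ge E^Q(\mu)\ge\log16+(10-4\log12)s\ge\log16,$$
with equality throughout for $\mu=\omega$. Thus $m_Q=m_{Q_0}=\log16$.

By Theorem \ref{ldp} for $Q_0$, the weight $Q$ satisfies (\ref{free}), so all hypotheses of \cite[Theorem 5.8]{BLTW} hold. The same application shows that $\{\sigma_k\}$ has rate function $E^{Q_0}-\log16$. Rate functions are unique \cite[Lemma 4.1.4]{DZ}, and $E^Q(\omega_\Sigma)=E^{Q_0}(\omega_\Sigma)-2<\infty$. So the large deviation principle with rate function $E^Q-m_Q$ fails.
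\end{example}

What is missing is that (\ref{free}) should persist under continuous perturbations of $Q$. The proof of sufficiency below is a version of Berman's convexity argument \cite{Be1,Be2}.

\begin{proposition}\label{sharp}
Let $Q$ be admissible and let $\nu$ be a finite measure satisfying (\ref{free}). Then $\{\sigma_k\}$ satisfies the large deviation principle with speed $k^2/2$ and rate function $\II=E^Q-m_Q$ if and only if (\ref{free}) holds for $Q+\phi$ for every $\phi\in C(K)$.
\end{proposition}

\begin{proof}
For $\phi\in C(K)$ put $\ell(\lambda):=2\int\phi\,d\lambda$, and let $\sigma_k^\phi$ be the law associated with $Q+\phi$. Then
\begin{equation}\label{tilt}
E^{Q+\phi}=E^Q+\ell,\qquad Z_k(Q+\phi)\,d\sigma_k^\phi=Z_k(Q)\,e^{-N\ell}\,d\sigma_k.
\end{equation}
By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the large deviation principle implies (\ref{laplace}) for every continuous $F$. Taking $F=\ell$ proves necessity.

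Conversely, by Remark \ref{upper} the upper bound holds for every $Q+\phi$. Let $G$ be open and let $\mu\in G$ have $\II(\mu)<\infty$. There are $\delta>0$ and a continuous map $\psi:K\to\R^n$ such that $G\supset\{|\Lambda|<\delta\}$, where $\Lambda(\lambda):=\int\psi\,d(\lambda-\mu)$. Choose $t$ with $t\delta^2>\II(\mu)$, and let $\mu'$ minimize $\II+t|\Lambda|^2$. Comparison with $\mu$ shows that $\mu'\in G$ and $\II(\mu')\le\II(\mu)$.

For $\lambda$ of finite energy, compare $\mu'$ with $\mu'+s(\lambda-\mu')$, use the convexity of $E^Q$, and let $s\downarrow0$. This gives
$$E^Q(\lambda)-E^Q(\mu')+2t\,\big\langle\Lambda(\mu'),\Lambda(\lambda)-\Lambda(\mu')\big\rangle\ge0.$$
So $\mu'$ minimizes $E^{Q+\phi}$ for $\phi:=t\langle\Lambda(\mu'),\psi\rangle$, and by strict convexity it is the only minimizer. For $\epsilon>0$, the upper bound for $Q+\phi$ now shows that the neighborhood $G\cap\{\ell>\ell(\mu')-\epsilon\}$ of $\mu'$ has $\sigma_k^\phi$-measure tending to $1$. By (\ref{tilt}),
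$$\liminf_{k\to\infty}\frac1N\log\sigma_k(G)\ge m_Q-m_{Q+\phi}+\ell(\mu')-\epsilon=-\II(\mu')-\epsilon\ge-\II(\mu)-\epsilon.\qedhere$$
\end{proof}

\end{document}
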